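# Explosion of Interacting Brownian Motions on Configuration Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study infinitely many Brownian particles in $\mathbb R^d$ which interact through a superstable pair potential of finite range. For smooth potentials and $d\le4$, Fritz constructed this process from every configuration with logarithmic energy fluctuations. We prove that his theorem is false in high dimensions. For each $K\ge3$ and all sufficiently large $d$, we construct a superstable potential of class $C_0^K$ and two deterministic initial configurations. The first has polylogarithmic local density and zero specific energy, but its finite volume dynamics bring unboundedly many particles into the unit ball in an arbitrarily short time. The second has local density bounded by a power of $\log\log|x|$ and lies in Fritz's state space, but it admits no tempered solution on any time interval. The proof realizes, with one pair potential, a self-reproducing mechanism which is stable under the noise.

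*2020 Mathematics Subject Classification:* Primary 60K35, 60H10; Secondary 60J60, 82C22.

## 1 Introduction

Kondratiev, Lytvynov and Röckner [9] showed that independent Brownian particles can be started at every point of an explicit space $\Gamma_\infty$ of configurations of subexponential growth. The process has continuous paths in this space, and its semigroup has Feller properties. The natural next question is whether a theory of this kind exists for the interacting system

$$dX_i=-\sum_{l\ne i}\nabla\phi(X_i-X_l)\,dt+dW_i,\qquad i\in\mathbb N. \tag{1.1}$$

For almost every starting point with respect to a Gibbs measure, (1.1) is solvable in all dimensions. This is due to Lang [10] for superstable $\phi\in C_0^3$; see [1, 11, 12] for singular potentials. Prescribed starting points are much harder. For smooth superstable potentials of finite range, Fritz [4] solved (1.1) on an explicit set of full Gibbs measure, provided $d\le4$; see also [6]. To our knowledge, this restriction has since been neither removed nor shown to be necessary. The construction of non-equilibrium dynamics is listed as a goal in [7]. The results for Dyson's model [16, 2] rely on its one-dimensional structure.

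The aim of this paper is to show that a restriction on the dimension is necessary. In high dimensions, (1.1) can explode instantaneously from a configuration of polylogarithmic density, and Fritz's theorem fails. The precise statement is Theorem 2.1.

The first part of the paper (Sections 3 and 4) describes the mechanism. Particles travel in tight clumps. A *colony* is a line of clumps of about $m$ particles each, together with a *head* which walks along the line and rearranges it. Forty-one colonies build one new colony, whose clumps are twice as large and whose length is greater only by the factor $2^{1/1000}$. A high dimension leaves room to repeat this many times. Superstability makes the merging of two clumps cost energy of order $m^2$. The head supplies it with very weak forces, by leading the clumps along an arc of critical points on which the potential is not constant.

In the second part (Section 5), we encode all the motions in one pair potential.

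The third part (Sections 6 and 7) deals with the noise. Later colonies need far greater precision than the first ones possess. They obtain it because each head averages independent errors inherited from the colonies below.

Several ideas come from elsewhere. Blow-up through a self-replicating machine, and the programming of a potential in high dimension, appear in the work of Tao [14, 15]. Functions which are not constant on an arc of critical points go back to Whitney [17]. We derive one from Assouad's theorem [3], as Hajłasz did in [8]. For Newtonian systems, concentration of energy was identified as an obstruction by Fritz and Dobrushin [5].

## 2 The infinite particle system and the main theorem

Let $\Gamma$ be the space of locally finite subsets of $\mathbb R^d$, identified with counting measures. Let $Q$ run over the unit lattice cubes. An even function $\phi\in C_0^2(\mathbb R^d)$ is *superstable* if there are $c,C>0$ such that, for all finite $\gamma$,

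$$\sum_{\{x,y\}\subset\gamma}\phi(x-y)\ge\sum_Q\big(c\,\gamma(Q)^2-C\gamma(Q)\big).$$

Let $\gamma=\{x_i\}\in\Gamma$, and let $W_i$ be independent standard Brownian motions. A *solution on $[0,T]$* is a family of continuous paths with $X_i(0)=x_i$ satisfying the integral form of (1.1), with absolutely convergent integrals. We do not require adaptedness. We write $\gamma_t=\sum_i\varepsilon_{X_i(t)}$. For finite $\gamma$, there is a unique solution for every choice of continuous paths $W_i$.

For these potentials, Fritz's state space consists of the configurations with

$$\bar H(\gamma):=\sup\Big\{r^{-d}\sum_{Q\cap B(x,r)\ne\varnothing}\gamma(Q)^2:\ x\in\mathbb R^d,\ r^d\ge\log(3+|x|)\Big\}<\infty .$$

A solution is *tempered* if $\bar H(\gamma_t)$ is bounded on bounded time intervals. It then satisfies $\gamma_t(B(x,1))\le C\sqrt{\log(3+|x|)}$. By [4], for $d\le4$ and smooth $\phi$, a unique tempered solution starts from every $\gamma$ with $\bar H(\gamma)<\infty$.

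**Theorem 2.1.** *For each $K\ge3$ there is $d_0$ such that the following holds for every $d\ge d_0$. There exist a superstable $\phi\in C_0^K(\mathbb R^d)$ and $\gamma,\gamma'\in\Gamma$, lying within bounded distance of a hyperplane, such that*

$$\gamma(B(x,1))\le C\big(\log(3+|x|)\big)^{1000},\qquad \gamma'(B(x,1))\le C\big(\log\log(3+|x|)\big)^{2000}, \tag{2.1}$$

*and there exist radii $r_k\to\infty$ such that, almost surely, for all $T>0$:*

*(i) The finite systems $\gamma^{(k)}_t$ started from $\gamma\cap B(0,r_k)$ satisfy*
$$\lim_{k\to\infty}\ \sup_{t\le T}\gamma_t^{(k)}(B(0,1))=\infty .$$

*(ii) No solution on $[0,T]$ starting from $\gamma$ satisfies $\inf_{t\le T}|X_i(t)|\ge\log|x_i|$ for all but finitely many $i$. In particular, none satisfies $\sup_{t\le T}\gamma_t(B(x,1))=O(1+|x|)$.*

*(iii) No solution on $[0,T]$ starting from $\gamma'$ has $\sup_{t\le T}\gamma'_t(B(x,1))$ bounded by a constant times a power of $\log(3+|x|)$.*

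A ball of radius $r\ge1$ meets $O(r^{d-1})$ occupied cubes of either configuration. Hence both have zero specific energy, and $\bar H(\gamma')<\infty$. This gives:

**Corollary 2.1.** *For $d\ge d_0$, Fritz's state space contains a configuration from which, almost surely, no tempered solution exists on any time interval.*

Below, the constants $c,C$ in the construction depend only on $K$ and $d$.

## 3 The core of the potential

In this section, we construct the part of $\phi$ which ensures superstability and holds clumps together. The following lemma is proved in the Appendix.

**Lemma 3.1.** *There are $\nu=\nu(K)$ and a curve $\beta:[-\frac12,\frac32]\to\mathbb R^\nu$ such that, for every $d\ge\nu$, there is an even $V\in C^{K+1}(\mathbb R^d;[0,1])$ with these properties.*

*(a) $V=1$ on $\{|x|\le0.4\}$ and $V=0$ on $\{|x|\ge0.8\}$.*

*(b) All chords of $\beta$ lie in $\{0.37<|x|<0.88\}$. The end points $z^-=\beta(-\frac12)$ and $z^+=\beta(\frac32)$ satisfy $|z^-|>0.87$ and $|z^+|<0.38$.*

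*(c) $V(\beta(s))+V(\beta(1-s))=1$.*

*(d) On the chord from $\beta(s)$ to $\beta(s')$, we have $|\nabla^kV|\le C|s-s'|^{1/2}$ for $1\le k\le K+1$.*

Put $A=\|\nabla^2V\|_\infty+3$. Let $g_0$ be obtained from $\min\{Ar,(\frac14-r)_+^K\}$ by rounding off the corner, so that $g_0'\ge-1$. Set $\psi(x)=-\int_{|x|}^\infty g_0$. Then $\psi\in C^K$ is supported in $\{|x|\le\frac14\}$, and

$$-\tfrac12\le\psi\le0,\qquad \nabla^2\psi\ge-1,\qquad \nabla\psi(x)=Ax\ \text{ near }0 .$$

Let $m_j=2^j$, and let $n_j$ be an odd integer nearest to $m_j^{1/1000}$. Our potential will be

$$\phi=V+\psi+\sum_{j\ge j_1}\phi_j,\qquad \|\phi_j\|_{C^K}\le n_j^{-1/5},\qquad \operatorname{supp}\phi_j\subset\{9\le|x|\le D\}, \tag{3.1}$$

where $D$ is an absolute constant and $j_1$ is large.

Any such even $\phi$ is superstable. Indeed, split $\mathbb R^d$ into cubes of diameter $0.4$, with occupation numbers $N_k$. The part $V+\psi$ contributes at least $\frac14\sum N_k(N_k-1)$ to the energy. The rest is at most $C\sum_j\|\phi_j\|_\infty\sum N_k^2\le\frac18\sum N_k^2$ in absolute value.

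A *clump* is a fixed finite set $a$ of particles, and $|a|$ is its *size*. It is *tight* if its diameter is at most $|a|^{-2/5}$. We define its *centre* with the noise removed:

$$x_a(t)=\frac1{|a|}\sum_{i\in a}\big(X_i(t)-W_i(t)\big),\qquad\text{so that}\qquad \frac{dx_a}{dt}=-\frac1{|a|}\sum_{i\in a}\sum_{l\notin a}\nabla\phi(X_i-X_l). \tag{3.2}$$

The noise is *small on $a$* if, for $i\in a$ and $t,t'\in[0,1]$ with $|t-t'|\le1/|a|$,

$$\Big|\frac1{|a|}\sum_{l\in a}W_l(t)\Big|\le|a|^{-2/5},\qquad |W_i(t)-W_i(t')|\le|a|^{-9/20}. \tag{3.3}$$

All particles of a tight clump then lie within $2|a|^{-2/5}$ of its centre.

**Lemma 3.2.** *Let the noise be small on a clump $a$ of size $M$. Suppose that, during $[t_0,t_1]$, every difference $Y=X_i-X_l$ with $i,l\in a$ lies in the ball where $\nabla\psi(x)=Ax$. Suppose also that the forces $F_i$ exerted by the particles outside $a$ satisfy*
$$Y\cdot(F_i-F_l)\le(A-1)M|Y|^2,\qquad |F_i-F_l|\le CM|Y| .$$
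*Then $\operatorname{diam}a(t)\le e^{-M(t-t_0)/2}\operatorname{diam}a(t_0)+CM^{-9/20}$ on $[t_0,t_1]$.*

*Proof.* The clump itself contributes $-AMY$ to the drift of $Y$. So the full drift $F$ satisfies $Y\cdot F\le-M|Y|^2$ and $|F|\le CM|Y|$. On an interval of length at most $1/M$, subtract from $Y$ the increment of $W_i-W_l$. The result $\tilde Y$ satisfies
$$\tfrac d{dt}|\tilde Y|^2\le-M|\tilde Y|^2+CM\cdot M^{-9/10}.$$
This proves the claim on such an interval. Iterating and summing a geometric series gives the general case. ∎

## 4 Colonies, programs and towers

In this section, clumps are treated as weighted points, and we prescribe their motion. We use mutually orthogonal subspaces of $\mathbb R^d$:

- the space $\mathbb R^\nu$ of Lemma 3.1;
- the lines spanned by unit vectors $e_1,\dots,e_{10^4},e_*,f_0,f_1,f_2$;
- copies $Z_1,\dots,Z_D$ of $\mathbb R^2\otimes\mathbb R^q$.

The integers $D$ and $q=q(K)$ are fixed below, and they determine $d_0$. The indices of $e_j$ and $Z_j$ are extended periodically. The $f_0$-coordinate is called the *height*.

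Fix a large integer $j_0$ and put $J=j_0+n_{j_0}$. We consider *levels* $j\in[j_0,J]$ and, at level $j$, *types* $p\in\{0,\dots,J-j\}$. By convention, $e_{J+1}$ means $e_*$. When the level is fixed, we write
$$m=m_j,\qquad n=n_j,\qquad w=w_j=n^{-7/(q-1)}.$$
The *weight* of a clump is $\mu_a=|a|/m$. For families of vectors indexed by clumps, we use the scalar product $\langle\eta,\eta'\rangle=\sum\mu_a\eta_a\cdot\eta_a'$ and its norm $\|\cdot\|$.

**Heads.** Choose smooth curves $G_{j,p}:[-3,n^5]\to\mathbb R^q$ of speed $w$, with derivatives of each order $O(w)$, such that

$$|G_{j,p}(\tau)-G_{j,p'}(\tau')|\ge cw\min\{1,|\tau-\tau'|+|p-p'|\}. \tag{4.1}$$

We require them to have first coordinate $10$ and to lie within $j^{-3}$ of $(10,1/j,0,\dots,0)$. To obtain such curves, take a self-avoiding lattice path filling a $(q-1)$-dimensional cube of side $Cn^{6/(q-1)}$. Round its corners, cut it into separated pieces, and scale by $w$. Curves of different levels $j,k$ are at distance at least $c\min\{j,k\}^{-2}$.

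Put $\iota_1=(1,0)$, $\iota_2=(0,1)$ and $\iota_3=(-1,-1)$. A *head* of level $j$ and type $p$, at the point $y$ and with *counter* $\tau$, consists of three clumps of size $m$, named $1,2,3$. They are located at $y+\iota_r\otimes G_{j,p}(\tau)$, where the second term lies in $Z_j$. Their centre of mass is $y$.

**Colonies.** We use three kinds of *objects* of level $j$:

- a *single* is one clump of size $m$;
- a *battery* is two clumps of size $m/2$ with difference $z^+$;
- a *ripe pair* is two clumps of size $m$ with difference $z^\circ=(\frac14-\Delta)z^+/|z^+|$, where $\Delta=m^{-2/(5K)}$.

A ripe pair will collapse under $\psi$ into one clump of size $2m$. A *unit* at $y$ consists of 150 singles followed by 150 batteries, centred at $y+10kf_1$, $1\le k\le300$.

The *colony* of level $j$ and type $p$ with centre $0$ consists of $41n_j$ units at the points $10ke_j$, $|k|\le(41n_j-1)/2$, and a head of type $p$ at $0$ with counter $0$. Its *output* consists of:

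- $n_{j+1}$ units of level $j+1$ at $10f_0+10le_{j+1}$, $|l|\le(n_{j+1}-1)/2$;
- if $p\ge1$, a head of level $j+1$ and type $p-1$ at $10f_0$, with counter $0$.

**Programs.** A *program* is a path $\xi(\tau)=(\xi_a(\tau))_a$ of positions of the clumps of a colony. The counter equals $\tau$ throughout. The point $y$ and the clumps outside the head have no $Z_j$-component.

On each interval $[k,k+1]$, called a *step*, the point $y$ and these clumps move along straight segments, with a fixed smooth parametrization which is flat at both ends. A step is *idle* if only the counter changes. All steps outside an interval $[2,\Lambda]$ are idle.

The interval $[2,\Lambda]$ is divided into *moves*. A move has at least two steps, and its first and last steps are idle. It comes with a set $S$ of clumps which contains the head and everything that moves. Let $\Pi_S$ be the orthogonal projection which replaces the entries $\eta_a$, $a\in S$, by their weighted mean. Finally, put

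$$U(x)=\sum_{\{a,b\}}\mu_a\mu_bV(x_a-x_b).$$

**Proposition 4.1.** *There is a program with $\Lambda\le Cn^4$ which produces the output, each clump of size $2m$ being represented by a ripe pair centred at its place. The remaining clumps, called waste, end at heights at most $0$. Moreover:*

*(P1) The centre of mass is constant.*

*(P2) Each $S$ has at most $D$ clumps and diameter at most $D-1$ during its move. Here $D$ is an absolute constant.*

*(P3) A clump has at most one other clump within distance $1$, called its partner. Partners have equal size and distance at least $\frac14-\Delta$. Their distance lies in $[0.38,0.87]$ only in non-idle steps in which both belong to $S$ and their difference runs along a chord of $\beta$ with $|s-s'|=2/n$. The value $U(\xi(\tau))$ is the same at all integers $\tau$.*

*(P4) All positions satisfy $|x\cdot e_j|\le205n_j$, $|x\cdot e_{j+1}|\le5n_{j+1}-4$ and $-3\le x\cdot f_0\le10$. The other $e$-coordinates vanish, and the remaining coordinates are bounded.*

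*(P5) The ordered product of the projections $\Pi_S$ maps each $\eta$ to a family whose entries are within $m^{-1}\max_a|\eta_a|$ of the weighted mean of $\eta$.*

*Proof.* We first explain how the head walks. Consider a chain of equal units with nominal positions $y_l$, $|l|\le L$. Let $\epsilon\le1/100$ be the weight of the head divided by that of a unit. In *state $k$*, the head is at $y_k$ plus a fixed vector. If $l\neq0$ lies between $0$ and $k$, or equals $k$, unit $l$ is at $y_l-\epsilon(y_l-y_{l'})$, where $l'$ is the neighbour of $l$ towards $0$. All other units are at their nominal positions.

By telescoping, the centre of mass depends only on $y_0$ and $\sum y_l$. So two kinds of move satisfy (P1) and (P2), as long as the spacing is bounded. We may change $k$ by one. We may also change the $y_l$ with $l\ne0$ and $|l-k|\le2$ by small vectors of sum zero.

In the first two stages, the chain is formed by the even-numbered units of the colony.

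*Stage 1: mixing.* In a *tour*, the head visits both ends of the chain and returns to $0$. Each $S$ includes all units whose nominal position is within distance $30$ of $y$. We make $n^3$ tours.

Let $\eta^{(0)},\dots,\eta^{(N)}$, with $N\le Cn$, be the successive projections of a mean-zero family during one tour. Put
$$\delta^2=\|\eta^{(0)}\|^2-\|\eta^{(N)}\|^2=\sum_k\|\eta^{(k)}-\eta^{(k-1)}\|^2.$$
Then $\|\eta^{(k)}-\eta^{(0)}\|\le\sqrt N\delta$. Every entry agrees with the entries of the head in some $\eta^{(k)}$. Thus $|\eta^{(0)}_a-\eta^{(0)}_1|\le C\sqrt n\,\delta$ for all $a$, and $\|\eta^{(0)}\|^2\le Cn^2\delta^2$.

Hence $n^3$ tours contract mean-zero families by the factor $e^{-cn}$. Later projections do not increase the maximum norm. This proves (P5).

*Stage 2: manufacture.* For each $|l|\le(n_{j+1}-1)/2$, the head walks to unit $20l$. There it works on the ten odd-numbered units $k$ with $|k-20l|<10$. These exist because $n_{j+1}\le2n_j$. They contain 1500 singles and 1500 batteries, each of weight one. Put $N=303$ if $l=0$ and $p\ge1$, and $N=300$ otherwise. The head makes four moves. In the first three, each pair moves symmetrically about its centre.

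1. Choose $N$ disjoint pairs of adjacent singles. Change their difference from $10f_1$ to $10f_1+z^-$, and then to $z^-$.

2. Put $s_k=-\frac12+2k/n$. Lead these differences through $\beta(s_0),\dots,\beta(s_n)$. Simultaneously, lead the differences of $4N$ batteries through $\beta(1-s_0),\dots,\beta(1-s_n)$. A battery has $\mu_a\mu_b=\frac14$, so by Lemma 3.1(c) each step restores the value of $U$. We obtain $N$ batteries of level $j+1$.

3. Keep 150 of these, and shorten the differences of the others to $z^\circ$.

4. Arrange the new objects into a unit at $10f_0+200le_j$ and, if $N=303$, the new head. Arrange the unused singles and all the old batteries in a row parallel to $f_1$, with spacing $10$, so as to preserve the centre of mass. This row has $e_j$-coordinate $200l$ and height $-20N/(3000-2N)\in[-3,-2.5]$.

The fourth move takes three non-idle steps. First displace its objects along $f_2$ by distinct nonzero multiples of $10$ with weighted sum zero. Then change all other coordinates linearly. Finally, undo the displacement along $f_2$. The centres of distinct objects remain at distance at least $2$.

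After the last $l$, the head returns to $0$.

*Stage 3: turning.* The new units now form the chain, and the head walks at distance $10$ below it. We repeat $n^3$ times the following change: add $n^{-3}l(10e_{j+1}-200e_j)$ to each $y_l$.

These increments have sum zero. Taking partial sums, we write them as $O(n)$ zero-sum changes of size $O(1/n)$, each involving two consecutive nonzero indices. So one repetition takes $O(n)$ moves. The nominal positions always lie within $O(1/n)$ of an equally spaced straight chain, with spacing between $9$ and $200$. Hence different units stay at distance at least $8$. At the end, the head returns to $0$.

Properties (P1)–(P4) and the bound on $\Lambda$ follow directly from this description. ∎

**Towers.** The colony of level $j+1$, type $p$ and centre $z$ is exactly the union of the outputs of 41 colonies of level $j$. These have centres
$$z-10f_0+10n_{j+1}l\,e_{j+1},\qquad|l|\le20 .$$
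The middle one has type $p+1$, and the others have type $0$. Starting from one colony of level $J$ and type $0$, we repeat this decomposition down to level $j_0$. The result is a *tower*.

Its particles are those of the colonies of level $j_0$. Initially, each of their clumps $a$ consists of distinct points, with the prescribed centre and diameter at most $1/|a|$. We use the same pattern of points for all clumps of equal size. The programs determine which particles form each later clump. The number of particles is at most $\exp(Cn_{j_0})$.

Distinct colonies of level $j$ stay at distance at least $8$ throughout their programs. If they feed the same colony, this follows from (P4). Otherwise, their centres differ by $\sum_{k>j}10n_kl_ke_k$ with $|l_k|\le40$, and the last nonzero $l_k$ has $k\ge j+2$. Since $n_{i+10^4}\ge1000n_i$ for $i\ge j_0$, the $e_k$-component of this difference is at least $9n_k$ in absolute value. A colony extends in direction $e_k$ only if $k\ge j+10^4$, and then by at most $205n_j\le n_k$.

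The same computation shows that the centres of distinct colonies of level $j$ are at least $9n_j$ apart. The waste of lower levels is separated from level $j$ in height.

## 5 A pair potential which runs the programs

In this section, we construct $\phi_j$. We write $P$ for any factor bounded by $Cw^{-C'}$, where the exponent $C'$ depends only on $K$. Finitely many such factors occur. We fix $q$ so large that all of them are at most $n^{1/100}$ for large $j$.

**The speed of the counter.** In the time variable $s=mt$, the counter will have speed $v(\tau)=n^{-6}u(\tau)$. Here $u=1$ on $[2,\Lambda]$, $u=u_0$ for $\tau\le1$, and $u=n^6/(10m)$ for $\tau\ge\Lambda+1$. On the two remaining intervals, we interpolate $\log u$ by a fixed smooth monotone profile. The constant $u_0$ is determined by

$$\int_0^2\frac{d\tau}{v(\tau)}=mh,\qquad h:=n_{j_0}^{-2}. \tag{5.1}$$

Thus every head waits for a time $h$ before its first move. We have $u_0\le2n^8/m$ and $|u^{(k)}|\le Pu$ for $k\le K+1$.

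**Edges.** Fix a type and write $G=G_{j,p}$. The *edges* are $(1,2)$ and the pairs $(r,a)$ with $r\in\{1,2\}$ and $a\notin\{1,2\}$. Put $c_{ra}=\xi_r-\xi_a$. Its $Z_j$-component is $\iota_{ra}\otimes G$, where

$$\iota_{12}=(1,-1),\quad\iota_{13}=(2,1),\quad\iota_{23}=(1,2),\quad\iota_{1a}=(1,0),\quad\iota_{2a}=(0,1) \tag{5.2}$$

for $a$ outside the head.

Suppose that the $Z_j$-component of $z$ is within $cw$ of the curve $\iota_{ra}\otimes G$. Let $\theta_{ra}(z)$ be the parameter of the nearest point of that curve, and put
$$R_{ra}(z)=z-c_{ra}(\theta_{ra}(z)).$$
By (4.1), these functions are smooth away from the ends of the curve, and their derivatives of orders $1,\dots,K+1$ are bounded by $P$. On $c_{ra}$ we have $R_{ra}=0$ and $DR_{ra}\zeta=\zeta-(\nabla\theta_{ra}\cdot\zeta)c'_{ra}$.

**The driving forces.** Define

$$g(\tau)=U(\xi(0))-U(\xi(\tau))-\int_0^\tau v\|\xi'\|^2,$$
$$F_a(\tau)=-v\mu_a\xi_a'-\nabla_{x_a}\big[U(x)+g(\theta_{12}(x_1-x_2))\big]\Big|_{x=\xi(\tau)} .$$

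By (P1) and the choice of $g$,

$$\sum_aF_a=0,\qquad\sum_aF_a\cdot\xi_a'=0. \tag{5.3}$$

We claim that there are vectors $\lambda_{ra}(\tau)\perp c_{ra}'(\tau)$ such that, for all $\eta$,

$$\sum_{(r,a)}\mu_a\lambda_{ra}\cdot(\eta_r-\eta_a)=\sum_aF_a\cdot\eta_a . \tag{5.4}$$

For $a\notin\{1,2\}$, choose $\iota\in\mathbb R^2$ with $\iota\cdot\iota_{1a}=1$ and $\iota\cdot\iota_{2a}=0$. Set
$$\mu_a\lambda_{2a}=-(F_a\cdot c_{1a}')\,w^{-2}\,\iota\otimes G',\qquad \mu_a\lambda_{1a}=-F_a-\mu_a\lambda_{2a}.$$
These vectors have the required orthogonality. After subtracting their contribution, the right side of (5.4) involves only $\eta_1$ and $\eta_2$. By (5.3), it vanishes on constant families and on $\xi'$. So it equals $\lambda_{12}\cdot(\eta_1-\eta_2)$ with $\lambda_{12}\perp c_{12}'$. This proves the claim.

For $a$ outside the head, $\lambda_{ra}$ vanishes except in non-idle steps with $a\in S$. By (P2), (P3) and Lemma 3.1(d),

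$$|g|\le Cn^{-1/2},\qquad |g^{(k+1)}|+|\lambda_{ra}^{(k)}|\le Pn^{-1/2}u\quad(0\le k\le K). \tag{5.5}$$

**The potential.** Choose smooth functions $\chi_{ra}(\tau)\in[0,1]$ with bounded derivatives as follows. For the three edges within the head, $\chi_{ra}=1$ on $[-1,\Lambda+2]$ and $\chi_{ra}=0$ outside $[-2,\Lambda+3]$. For the other edges, consider the moves $[\tau_0,\tau_1]$ with $a\in S$. Let $\chi_{ra}=1$ on the intervals $[\tau_0+\frac23,\tau_1-\frac23]$, and $\chi_{ra}=0$ outside the intervals $[\tau_0+\frac13,\tau_1-\frac13]$.

Let $\omega$ be a smooth cutoff supported in $B(0,1)$ and equal to $1$ on $B(0,\frac12)$. With $\theta=\theta_{ra}(z)$ and $R=R_{ra}(z)$, put

$$\phi_{ra}(z)=\omega(R/w^2)\,\chi_{ra}(\theta)\Big[n^{-1/4}u(\theta)|R|^2+\lambda_{ra}(\theta)\cdot R+\mathbf 1_{(r,a)=(1,2)}\,g(\theta)\Big].$$

Let $\phi_j(z)$ be the sum of $\phi_{ra}(z)+\phi_{ra}(-z)$ over all types and edges. The supports of these terms are disjoint, by (4.1), (5.2) and (P3). So $\|\phi_j\|_{C^K}\le Pn^{-1/4}$, and (3.1) holds. Also,

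$$|\nabla\phi_{ra}(z)|\le Pu_0\le m^{-9/10}\qquad\text{if }\theta_{ra}(z)\le1. \tag{5.6}$$

The energy of the colony is the translation invariant function
$$E(x)=U(x)+\sum_{(r,a)}\mu_a\phi_{ra}(x_r-x_a).$$
From now on, we also regard $[-\frac12,2]$ and $[\Lambda,\Lambda+\frac32]$ as moves, with $S$ equal to the head. Near $\xi(\tau)$, the function $E$ depends only on the clumps of the current $S$. We call $\tau$ *rigid* if $\chi_{ra}(\tau)=1$ for all edges within $S$.

**Lemma 5.1.** *(a) $\nabla_aE(\xi(\tau))=-v(\tau)\mu_a\xi_a'(\tau)$.*

*(b) Within distance $Cm^{-1/5}$ of $\xi(\tau)$ in the maximum norm, the second and third derivatives of each term of $E$ are $O(u(\tau))$.*

*(c) Let $\eta=(\eta_a)_{a\in S}$ have weighted mean zero, with $\langle\eta,\xi'(\tau)\rangle=0$. Then $\nabla^2E(\xi(\tau))[\eta,\eta]\ge0$. If $\tau$ is rigid, this quantity is at least $P^{-1}n^{-1/4}u\|\eta\|^2$.*

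*Proof.* On $c_{ra}$, the gradient of $\lambda_{ra}(\theta)\cdot R$ is $\lambda_{ra}$. So (a) is (5.4). Part (b) follows from (5.5) and the bounds on $u$.

For (c), the quadratic terms contribute
$$2n^{-1/4}u\sum\mu_a\chi_{ra}\,|DR_{ra}(\eta_r-\eta_a)|^2 .$$
Let $\tau$ be rigid, and let $\delta$ be the largest of the norms $|DR_{ra}(\eta_r-\eta_a)|$ within $S$. These norms do not change if we add to $\eta$ a constant family or a multiple of $\xi'$. After such a change, $\eta_1=0$ and $\eta_2=O(\delta)$. For each other $a\in S$, there are then numbers $t_1,t_2$ with
$$\eta_a=t_1c_{1a}'+O(\delta)=t_2c'_{2a}+O(\delta).$$
Since $\iota_{1a}$ and $\iota_{2a}$ are linearly independent, the $Z_j$-components give $t_1=O(\delta/w)$. Thus $\eta_a=O(\delta/w)$.

The original $\eta$ is orthogonal to the constant families and to $\xi'$, so $\|\eta\|\le P\delta$. By (5.5) and Lemma 3.1(d), the remaining terms of the Hessian are at most $Pn^{-1/2}u\|\eta\|^2$. This proves the rigid case.

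If $\tau$ is not rigid, the step is idle. Then $\xi'$ and the remaining terms involve only the head. We apply the same argument to the head, after subtracting the mean of $\eta$ over it. The other quadratic terms are nonnegative. ∎

We must also check that $\phi$ creates no unintended forces. In a *model state* of the tower, for some $j$, every colony of level $j$ is at a position $\xi(\tau)$, with its own $\tau$. If $\tau\ge\Lambda$, its ripe pairs may have any difference $\alpha z^\circ$ with $|\alpha|\le1$, or be merged, and its new head may have any counter in $[-1,2]$. Of the lower levels only the waste remains, each old head having a counter in $[\Lambda,\Lambda+2]$.

A state of the particles is *close* to a model state if every clump $a$ is tight and its centre is within $|a|^{-1/5}$ of its model position.

**Lemma 5.2.** *Let the noise be small on all clumps, and let the state be close to a model state. Then distinct clumps interact only through $V+\psi$, if they are partners, and through $\phi_{ra}$, if they are the ends of an edge $(r,a)$ of one colony. For a head under construction, its own edge forces obey (5.6).*

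*Proof.* The statement about $V+\psi$ follows from (P3) and the separation of colonies.

Suppose that the difference $z$ of two particles lies in $\operatorname{supp}\phi_k$. Their heights differ by at most $D$, so their clumps have comparable sizes. The $Z_k$-component of $z$ has norm at least $9$. Hence one of the clumps belongs to a head of some level $j\equiv k \pmod D$, possibly under construction. Heads of two different such levels differ in height by more than $D$.

Suppose first that the clumps belong to two different heads of level $j$. While one head of this level is under construction, all of them are within bounded distance of the centres of their colonies, which are far apart. So both heads are complete. The first coordinates of the $Z_j$-component show that only an edge within a head can contribute. This requires the two heads to be at almost the same point $y$, which is impossible.

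In all other cases, the $Z_j$-component of $z$ is $\iota\otimes G_{j,p}(\tau)+O(m_j^{-1/5})$. Here $\iota=\pm\alpha\iota_r$ or $\iota=\alpha(\iota_r-\iota_{r'})$, with $\alpha=1$ for a complete head. For a head under construction, $\alpha\in[0,1]$ and $\tau=0$.

All curves have first coordinate $10$. So $\iota$ is within $O(w_k^2+m_j^{-1/5})$ of a vector in (5.2) or its negative, and $G_{j,p}(\tau)$ is equally close to a point $G_{k,p'}(\theta)$. The separation of the curves gives $k=j$, $p'=p$ and $\theta=\tau+O(w)$.

The ten vectors in question lie on distinct rays, and $\pm\iota_3$ lies on none of them. So $\iota$ identifies the clumps of the head which are involved. For an edge $(r,a)$ leaving the head, we must have $2<\tau<\Lambda$, and the other clump must be within $O(w)$ of $\xi_a(\tau)$. By (P3), it is $a$. ∎

## 6 Stability of a program under the noise

The result of this section is pathwise. We say that a clump is *formed* at a given time if its diameter is then at most $\frac12|a|^{-2/5}$ and it belongs from then on to the colony under consideration.

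**Proposition 6.1.** *Consider a colony of level $j$. Let the noise be small on its clumps and on those of its output. Suppose that the head is formed at a time $t'\le\frac12$, and the other clumps before $t'+h/2$. Suppose that each clump is formed with centre $\xi_a(0)+\eta_a^0$, where $|\eta_a^0|\le m^{-1/4}$. Let $\bar\eta$ be the weighted mean of $\eta^0$.*

*Then, as long as the rest of the tower is close to a model state and $t\le1$, the following hold.*

*(a) All clumps of the colony stay tight and within $Cm^{-1/4}$ of model positions.*

*(b) The part $[2,\Lambda]$ of the program takes a time at most $m^{-9/10}$.*

*(c) The output is formed at a time $t''$ with $|t''-t'-h|\le m^{-1/6}$. The centre of each output clump is within $m^{-3/8}$ of its model position shifted by $\bar\eta$.*

Part (a) refers to the output up to time $t''$, and to the waste at all times.

*Proof.* We argue up to the first time at which closeness to the model fails. The estimates below are strictly stronger than closeness, so this time does not occur.

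By Lemma 5.2, the outside forces on a clump come from one partner of equal size, and from boundedly many clumps of comparable size through the $\phi_k$. The choice of $A$ and (3.1) give the hypotheses of Lemma 3.2. Hence clumps stay tight, with room to spare.

*The counter.* Let a dot denote $d/ds$, where $s=mt$. Write
$$x=\xi(\sigma)+\eta,\qquad\langle\eta,\xi'(\sigma)\rangle=0 .$$
This defines $\sigma$ by the implicit function theorem, since $\|\xi'\|\ge w$ and $\langle\eta,\xi''\rangle=O(m^{-1/5})$. Initially, $\sigma=O(m^{-1/4}/w)$. The initial $\eta$ differs from $\eta^0$ by a mean-zero family of size $O(m^{-1/4})$ supported on the head. For $\sigma\notin[2,\Lambda]$, we use this decomposition only for the head. The other clumps feel no force before $\sigma=2$, so their centres do not move until then.

By (3.2) and Lemmas 5.1(b) and 5.2,

$$\mu_a\dot x_a=-\nabla_aE(x)+O\big(u(\sigma)m^{-2/5}\big). \tag{6.1}$$

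The error has three sources. The first is the diameter of the clumps and their mean noise. The second is the force of $\psi$ on partners, which is at most $(2\Delta)^K=O(m^{-2/5})$. The third is the force (5.6) on the new head. The last two enter (6.1) only when $u=1$.

Differentiating the orthogonality relation and using Lemma 5.1(a), (b), we get
$$\dot\sigma\big(\|\xi'\|^2-\langle\eta,\xi''\rangle\big)=\langle\dot x,\xi'\rangle=v\|\xi'\|^2+O(um^{-1/5}).$$
Since $n^6w^{-2}m^{-1/5}=o(m^{-1/6})$, it follows that

$$\dot\sigma=v(\sigma)\big(1+o(m^{-1/6})\big). \tag{6.2}$$

By (5.1), $\sigma$ reaches $2$ at time $t'+h+o(m^{-1/6})$. It reaches $\Lambda$ after a further time at most $Cn^{10}/m$, which proves (b). It stays below $\Lambda+\frac32$ until time $1$.

*The errors.* During a move, let $\eta^\circ$ be the restriction of $\eta$ to $S$ minus its weighted mean. By (P1), $\eta^\circ$ is orthogonal to $\xi'$. By translation invariance, (6.1) and Taylor's formula,
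$$\tfrac12\tfrac d{ds}\|\eta^\circ\|^2=\langle\eta^\circ,\dot x\rangle=-\nabla^2E(\xi(\sigma))[\eta^\circ,\eta^\circ]+O\big(um^{-2/5}\|\eta^\circ\|\big).$$
Lemma 5.1(c) and (6.2) now give
$$\frac d{d\sigma}\|\eta^\circ\|\le-n^5\,\mathbf 1_{\{\sigma\text{ rigid}\}}\|\eta^\circ\|+Cn^6m^{-2/5}.$$

The mean of $\eta$ over $S$, and each entry outside $S$, has $\sigma$-derivative $O(n^6m^{-2/5})$. Every move contains a rigid interval of length at least $\frac23$. So a move of length $\ell$ replaces $\eta$ by $\Pi_S\eta+O(\ell n^6m^{-2/5})$, in the maximum norm.

Each $\Pi_S$ is a contraction in that norm. Therefore $\eta=O(m^{-1/4})$ throughout. By (P5), at $\sigma=\Lambda$ we have

$$\eta_a=\bar\eta+O(n^{10}m^{-2/5})\qquad\text{for every }a. \tag{6.3}$$

*The collapse of the ripe pairs.* Let $z$ be the difference of the centres of a ripe pair. After $\sigma=\Lambda$, the derivative $\dot z$ is an average of the vectors $-2\nabla\psi(z+\zeta)$ with $|\zeta|\le Cm^{-2/5}$, plus a term $O(m^{-9/10})$ from (5.6). Initially, $|z|=\frac14-\Delta(1+o(1))$. As long as $|z|\ge C_1m^{-2/5}$, with $C_1$ large,
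$$\tfrac d{ds}|z|\le-c\min\{|z|,(\tfrac14-|z|)^K\}.$$
So $|z|$ reaches $C_1m^{-2/5}$ within an $s$-time $C\Delta^{1-K}+C\log m\le m^{2/5}$.

The vector $\nabla\psi(x)$ is a nonnegative multiple of $x$. Hence this force cannot increase the absolute value of a coordinate of $z$ which exceeds $Cm^{-2/5}$. The component of $z$ orthogonal to $z^\circ$ therefore stays $O(m^{-1/4})$, as (a) requires.

We now apply Lemma 3.2 to the union of the two clumps. It is formed as one clump within a further $s$-time $C$. Its centre has moved by $O(m^{-9/10}m^{2/5})$ during the collapse. Let $t''$ be the time at which $\sigma=\Lambda$, plus $2m^{-3/5}$. Then (c) follows from (6.3), because $n^{10}m^{-2/5}=o(m^{-3/8})$.

Apart from the old head, which we have already followed, the waste feels no further force. ∎

## 7 Explosion

Proposition 6.1 requires an accuracy $m_j^{-1/4}$, which tends to zero with the level. We first show that averaging provides it.

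**Theorem 7.1.** *Let $j_0$ be large. There is a deterministic $y_*$ with $|y_*|\le Cm_{j_0}^{-1/3}$ such that the following holds for an isolated tower, with probability at least $1-\exp(-m_{j_0}^{1/20})$. The bounds (3.3) hold for all clumps with their right sides halved. Every colony satisfies the hypotheses of Proposition 6.1, for the model translated by $y_*$.*

*In particular, the tower stays close to model states during $[0,1]$, and the output of level $J$ is in place from time $2/n_{j_0}$ on.*

*Proof.* A *block* $\mathfrak b$ consists of a colony and all the colonies below it which feed it. Blocks of equal level and type are translates of one another.

Let a block of level $j$ evolve in isolation until time $(j-j_0+\frac32)h$. Let $Y^*_{\mathfrak b}$ be the mean of $X_i-W_i$ at that time, over the particles assigned to its output, minus the model value of that mean.

We define truncated variables $Y_{\mathfrak b}$ recursively. At level $j_0$, put $\bar Y_{\mathfrak b}=0$. At higher levels, put $\bar Y_{\mathfrak b}=\sum_l\alpha_lY_{\mathfrak b_l}$. Here $\mathfrak b_l$ are the 41 sub-blocks, and $\alpha_l\le2/41$ is the fraction of the colony's particles supplied by $\mathfrak b_l$. Set
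$$Y_{\mathfrak b}=\begin{cases}Y^*_{\mathfrak b},&\text{if }|Y^*_{\mathfrak b}-\bar Y_{\mathfrak b}|\le m_j^{-1/3},\\ \bar Y_{\mathfrak b},&\text{otherwise.}\end{cases}$$
The variables $Y_{\mathfrak b_l}$ are independent. The law of $Y_{\mathfrak b}$ depends only on the level and the type.

Let $y_{j,p}=\mathbb EY_{\mathfrak b}$ and $\delta_j=\max_p|y_{j,p}-y_{j,0}|$. Only the middle sub-block has nonzero type, so
$$|y_{j+1,p}-y_{j,0}|\le\tfrac2{41}\delta_j+m_{j+1}^{-1/3}.$$
By induction, $\delta_j\le Cm_j^{-1/3}$. With $y_*=y_{J,0}$, summation gives $|y_{j,p}-y_*|\le Cm_j^{-1/3}$ and $|y_*|\le Cm_{j_0}^{-1/3}$.

Let $s_j$ be the least number such that
$$\mathbb E\exp\big(\lambda\cdot(Y_{\mathfrak b}-\mathbb EY_{\mathfrak b})\big)\le\exp(s_j^2|\lambda|^2/2)$$
for all $\lambda\in\mathbb R^d$ and all blocks of level $j$. Such sub-Gaussian constants are subadditive by Hölder's inequality, and their squares are subadditive for independent summands. For a bounded variable, the constant is at most the supremum norm, by Hoeffding's lemma. Hence $s_{j_0}\le m_{j_0}^{-1/3}$ and
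$$s_{j+1}\le(2/41)^{1/2}s_j+m_{j+1}^{-1/3}.$$
It follows that $s_j\le Cm_j^{-1/3}$, and so
$$\mathbb P\big(|Y_{\mathfrak b}-y_*|>m_j^{-2/7}\big)\le C\exp(-cm_j^{2/21}).$$

The halved bounds (3.3) fail for a clump $a$ with probability at most $C|a|^2\exp(-c|a|^{1/10})$. There are at most $\exp(Cn_{j_0})$ blocks and clumps. So, with the stated probability, none of these exceptional events occurs. We work on this event.

We prove by induction on $j$ that each colony of level $j$ has the following three properties:

- its clumps are formed within time $\sum_{j_0\le k<j}m_k^{-1/6}<h/10$ of $(j-j_0)h$;
- their errors, relative to the translated model, are at most $m_j^{-1/4}$;
- the weighted mean of these errors is $\bar Y_{\mathfrak b}-y_*$.

At level $j_0$, all errors equal $-y_*$, and the claim holds. Assume it at level $j$, and apply Proposition 6.1 to all colonies of this level simultaneously. They start their moves after all of level $j-1$ has finished. They finish before any head of level $j+1$ starts its moves. Thus the tower passes only through states close to model states. By Lemma 5.2, each block of level $j$ evolves as in isolation until time $(j-j_0+\frac32)h$.

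The error of each output clump is within $m_j^{-3/8}$ of $\bar Y_{\mathfrak b}-y_*$. The mean error of the output is then conserved, since the only forces on it are internal to the new head. Hence $Y_{\mathfrak b}=Y^*_{\mathfrak b}$, which gives the third property at level $j+1$. The second holds because
$$m_j^{-3/8}+m_j^{-1/3}+m_j^{-2/7}\le m_{j+1}^{-1/4}.$$
The first follows from Proposition 6.1(c). Finally, $(J-j_0+2)h\le2/n_{j_0}$. ∎

*Proof of Theorem 2.1.* We take a sequence of towers. Tower $k$ has lowest level $j_k$ and highest level $J_k=j_k+n_{j_k}$. Let $M_k$ be the number of particles in the first $k$ towers, and put $j_{k+1}=M_k^2$. Each level is used by at most one tower. We define $\phi$ by (3.1), with $\phi_j=0$ for unused levels.

Put $R_k=5(n_{J_k+1}-1)\le M_k$. The final output of tower $k$ is a line in direction $e_*$. Translate the tower so that, in the model, a ripe pair at the end of this line is centred at the origin. Until Stage 3 of the last program, all model positions then have $e_*$-coordinate $R_k$. All of them always have norm at most $CR_k$.

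Let $\gamma$ be the union of these towers, and let the radius $r_k$ separate tower $k$ from tower $k+1$. A unit ball contains at most $Cm_{j_k}\le Cn_{j_k}^{1000}$ initial points of tower $k$, while $\log R_k\ge cJ_k\ge cn_{j_k}$. This proves the first bound in (2.1). All initial points lie within distance $1$ of the hyperplane $f_2^\perp$.

By the Borel–Cantelli lemma, almost surely the event of Theorem 7.1 holds for all large $k$. Also, $\sup_{t\le1}|W_i(t)|\le|x_i|^{1/2}$ for all but finitely many $i$. We fix such a realization, and we may assume $T\le1$. Since $\nabla\phi$ is bounded, for large $k$ the finite system formed by the first $k$ towers stays in $B(0,CM_k)$ until time $1$.

*(i)* Put $m=m_{J_k}$. Tower $k$ evolves in isolation until the first time $t_c$ at which it comes within distance $D$ of an earlier particle. If its last program ends before $t_c$, then $2m$ particles lie in $B(0,1)$ at that moment.

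Otherwise, $t_c$ occurs during Stage 3 of that program, because $R_k\gg M_{k-1}$. We absorb the force of the earlier particles during $[t_c,t_c+m^{-9/10}]$ into the paths $W_i$ of tower $k$. This changes them by at most
$$CM_{k-1}m^{-9/10}\le m^{-1/2},$$
and only after $t_c$. The modified paths still satisfy (3.3). So Proposition 6.1 applies to the isolated tower driven by them, whose motion agrees with the true one until $t_c+m^{-9/10}$. By part (b) of that proposition, the program has ended by then.

In both cases, $B(0,1)$ contains $2m_{J_k}$ particles at some time before $2/n_{j_k}$. This proves (i).

*(ii)* Suppose that such a solution exists. For large $k$, the particles of all later towers stay at distance at least $\log(R_{k+1}-1)\ge cM_k^2$ from the origin. They exert no force on the first $k$ towers while these remain in $B(0,2CM_k)$. By uniqueness for finite systems, the first $k$ towers therefore follow $\gamma^{(k)}_t$ on $[0,T]$. By the proof of (i), a particle of tower $k$ enters the unit ball. This happens for every large $k$, a contradiction.

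If $\sup_t\gamma_t(B(x,1))=O(1+|x|)$, the drift of $X_i$ is $O(1+|X_i|)$. Gronwall's inequality, applied backwards in time, gives
$$|x_i|=O\big(1+|X_i(t)|+\sup_{s\le1}|W_i(s)|\big),$$
uniformly in $i$ and $t\le T$. So this case is included.

*(iii)* To obtain $\gamma'$, translate tower $k$ further by $L_ke_*$, where $\log\log L_k=\sqrt{J_k}$. Then $R_k=o(L_k)$ and $m_{j_k}\le C(\log\log L_k)^{2000}$, which is the second bound in (2.1). The two Borel–Cantelli statements above hold for $\gamma'$ as well.

In a solution with polylogarithmic density, the drifts are polylogarithmic. Hence $\sup_{t\le T}|X_i(t)-x_i|=o(|x_i|)$. Since $L_{k+1}/L_k\to\infty$, every late tower evolves in isolation. By Theorem 7.1, it places $2^{J_k}$ particles in $B(L_ke_*,1)$ before time $T$. But $2^{J_k}=2^{(\log\log L_k)^2}$ eventually exceeds every power of $\log L_k$, a contradiction. ∎

**Remark 7.1.** The Feller property for bounded local functions proved in [9] also fails for $\phi$, already on finite configurations of polylogarithmic density. For the $k$-th tower of $\gamma$, the sums $\sum_xe^{-\epsilon|x|}$ tend to zero for every $\epsilon>0$. So these towers converge to the empty configuration in the sense of the metric of $\Gamma_\infty$. Nevertheless, at each fixed time $t\in(0,1]$, they occupy the unit ball with probability tending to one.

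**Remark 7.2.** The proof uses only the independence and identical distribution of the $W_i$, and upper bounds on their tails. Hence Theorem 2.1 holds with the same $\phi,\gamma,\gamma'$ for any constant noise intensity, including zero.

**Remark 7.3.** Our $d_0$ is very large, and $\phi$ is neither radial nor nonnegative. By Sard's theorem, a $C^\infty$ function is constant on every arc of critical points, so the construction does not give $\phi\in C^\infty$. We do not decide whether Fritz's theorem already fails for $d=5$, or whether explosion can occur from a configuration of bounded density.

## 8 Appendix: Proof of Lemma 3.1

Put $\alpha=1/(2K+2)$. By Assouad's theorem [3], an interval with the metric $|s-s'|^\alpha$ has a bi-Lipschitz embedding $\tilde\beta$ into some $\mathbb R^{\nu-1}$. After scaling, $|\tilde\beta|\le1/100$ on $[-\frac12,\frac32]$. Put
$$\beta(s)=\big((3-s)/4,\ \tilde\beta(s)\big).$$
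Then (b) holds, and $|\beta(s)-\beta(s')|\asymp|s-s'|^\alpha$.

Let $\Sigma$ be the union of $\{|x|\le0.4\}$, $\{|x|\ge0.8\}$ and the two arcs $\pm\beta$. Define $f=1$ on the first set, $f=0$ on the second, and
$$f(\pm\beta(s))=\min\{1,\max\{0,s\}\}.$$
On the arcs, $f<1$ only where $|x|\ge0.5$, and $f>0$ only where $|x|\le0.76$. So $f$ is well defined and even, and $|f(x)-f(y)|\le C|x-y|^{2K+2}$ on $\Sigma$.

We use a Whitney partition of unity $(\varphi_k)$ on the complement of $\Sigma$; see [13, Ch. VI]. Write $\delta(x)=\operatorname{dist}(x,\Sigma)$. The supports of the $\varphi_k\ge0$ have bounded overlap. On the support of $\varphi_k$, we have $|\nabla^i\varphi_k|\le C\delta^{-i}$ and $|x-p_k|\le C\delta(x)$, for a fixed point $p_k\in\Sigma$.

Extend $f$ by $\sum_k\varphi_kf(p_k)$. If $p\in\Sigma$ is nearest to $x\notin\Sigma$, then $f-f(p)=\sum_k\varphi_k\,(f(p_k)-f(p))$ near $x$. Therefore
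$$|f(x)-f(p)|\le C\delta(x)^{2K+2},\qquad|\nabla^if(x)|\le C\delta(x)^{2K+2-i}\quad(1\le i\le K+1).$$
Thus $f\in C^{K+1}(\mathbb R^d;[0,1])$, and its derivatives vanish on $\Sigma$.

The function $V(x)=\frac12(f(x)+f(-x))$ satisfies (a) and (c). On the chord from $\beta(s)$ to $\beta(s')$, we have $\delta\le C|s-s'|^\alpha$. Hence $|\nabla^iV|\le C\delta^{K+1}\le C|s-s'|^{1/2}$ there, which is (d). ∎
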